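# Gaussian, stable and Poissonian random fields via aggregation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the scaling limits of the aggregated $\pm1$-valued random-field model of Shen and Wang. In every dimension, and for an arbitrary law of the persistence parameters, we give a necessary and sufficient condition for functional convergence and identify the limit. For tail-dependent parameters, assuming only multivariate regular variation, we find the exact number of copies needed for Gaussian behavior. We also compute the limits at all growth rates of the rectangle and of the number of copies. Below the threshold they are stable or Poissonian. The same classification is obtained for independent parameters. The boundary case left open by Shen and Wang is settled, with a normalization different from the conjectured one.

## 1. Introduction and main results

A classical way to produce long-range dependence is to add up many independent short-memory processes with randomly drawn parameters [6, 15]. The scaling limit of such a sum depends on how the number of copies compares with the length of the observation window. In network traffic models, many copies lead to a fractional Brownian motion, few copies to a stable process, and the balanced case to a Poissonian process [5, 9, 10]. Pilipauskaitė and Surgailis [13] proved a trichotomy of this kind for the finite-dimensional distributions of aggregated autoregressive processes; see also [12].

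For random fields the shape of the window matters too, a phenomenon known as scaling transition [1, 14, 18]. Shen and Wang [16] exhibited it in a planar aggregated model built from the correlated random walks of Enriquez [4]. They take $m$ copies on an $n_1\times n_2$ rectangle. The persistence parameters have an explicit Pareto-type law with indices $\alpha_1,\alpha_2\in(0,2)$. Their main theorem gives an operator-scaling Gaussian limit when $n_1^{\alpha_1}\sim n_2^{\alpha_2}\ll m$. At other speeds they obtain fractional Brownian sheets for large enough $m$, and they leave one boundary case as a conjecture. The later papers [17, 19] treat variants of a different model of Enriquez. To our knowledge, [16] still contains the best results on the present one.

This paper characterizes convergence in any dimension, for any persistence law and any growth rate of $m$. The characterization shows that the condition on $m$ in the main theorem of [16] is necessary, that their condition in one non-critical regime is not, and that the conjectured boundary limit needs correction.

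### 1.1. The aggregated random-field model

Fix $d\ge1$ and a random vector $\boldsymbol U\in(0,1]^d$. Given $\boldsymbol U$, let $\varepsilon^{(1)},\dots,\varepsilon^{(d)}$ be independent stationary Markov chains on $\{\pm1\}$. At each step the $k$-th chain changes sign with probability $U_k/2$, so its persistence is $1-U_k/2$. The partial sums of the field $X_{\boldsymbol j}=\prod_k\varepsilon^{(k)}_{j_k}$, interpolated between lattice points, are
$$
S_{\boldsymbol n}(\boldsymbol t)=\prod_{k=1}^d\int_0^{n_kt_k}\varepsilon^{(k)}_{\lceil y\rceil}\,dy,\qquad \boldsymbol t\in[0,1]^d .
$$
Let $\widehat S_{\boldsymbol n}$ be the sum of $m$ independent copies of $S_{\boldsymbol n}$, each with its own $\boldsymbol U$. The conditional variance of $S_{\boldsymbol n}(\boldsymbol 1)$ is
$$
V_{\boldsymbol n}(\boldsymbol U)=\prod_{k=1}^dV_{n_k}(U_k),\qquad V_n(u)=\sum_{i,j=1}^n(1-u)^{|i-j|}.
$$

All limits are along a sequence on which $\min_kn_k\to\infty$ and $m\to\infty$. The symbol $\Rightarrow$ denotes convergence in law, in $C([0,1]^d)$ for fields. The step field of [16] is ours evaluated at $(\lfloor n_kt_k\rfloor/n_k)_k$, so it has the same limits in $D([0,1]^d)$. We write $|\boldsymbol n|=\prod_kn_k$ and $\boldsymbol n\cdot\boldsymbol U=(n_kU_k)_k$. The standard fractional Brownian sheet is denoted by $\mathbb B^{\boldsymbol H}$.

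Two families of laws will be treated explicitly.

**Dependent persistence.** Here $1/U_k=b_k(Z_k)$, where $\boldsymbol Z\in[1,\infty)^d$. Each $b_k$ is an increasing homeomorphism of $[1,\infty)$, regularly varying with index $\beta_k=1/\alpha_k\in(0,\infty)$. With $R=\|\boldsymbol Z\|=\sum_kZ_k$ and $\boldsymbol W=\boldsymbol Z/R$, we assume
$$
r\,\mathbb P(R>r,\ \boldsymbol W\in\cdot)\to\Lambda\quad\text{weakly as }r\to\infty. \tag{1.1}
$$
Here $\Lambda$ is a finite measure on the closed unit simplex. Tail dependence means that $\Lambda(\Delta)>0$, where $\Delta$ is the open simplex. Let $\nu$ be the image of $s^{-2}ds\,\Lambda(d\boldsymbol w)$ on $(0,\infty)\times\Delta$ under $(s,\boldsymbol w)\mapsto s\boldsymbol w$.

The model of [16] is a special case. There $d=2$, $b_k(r)=r^{1/\alpha_k}$, $\alpha_k<2$, $\Lambda$ is carried by $\Delta$, and $\boldsymbol Z$ is built from an independent angle and Pareto radius.

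**Independent persistence.** Here the $U_k$ are independent and $\mathbb P(U_k\le u)=u^{\alpha_k}$, with $\alpha_k=2-2H_k\in(0,1)$.

### 1.2. The limit random fields

For $x\in[0,\infty)$, define the integrated telegraph process
$$
\tau_x(t)=\epsilon\int_0^t(-1)^{\mathcal P(xy/2)}dy,
$$
where $\mathcal P$ is a standard Poisson process and $\epsilon$ is an independent fair sign. Then
$$
\mathbb E\,\tau_x(s)\tau_x(t)=\int_0^s\!\!\int_0^te^{-x|y-y'|}dy\,dy',\qquad \psi(x):=\mathbb E\,\tau_x(1)^2=\frac{2(x-1+e^{-x})}{x^2}, \tag{1.2}
$$
with $\psi(0)=1$. Put $\xi_x=\tau_x/\sqrt{\psi(x)}$, and let $\xi_\infty=\mathbb B$ be a Brownian motion. For $\boldsymbol x\in[0,\infty]^d$ put $\xi_{\boldsymbol x}(\boldsymbol t)=\prod_k\xi^{(k)}_{x_k}(t_k)$. In all such products the factors are independent.

Let $\mathcal E=[0,\infty)\times[0,\infty]^d$, with points $(v,\boldsymbol x)$. For a finite measure $K$ on $\mathcal E$, let $K^0$ and $K^+$ be its restrictions to $\{v=0\}$ and $\{v>0\}$. Define
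$$
\mathbb Z^K=\mathbb G+\sum_i\sqrt{v_i}\,\xi^i_{\boldsymbol x_i}. \tag{1.3}
$$
The $(v_i,\boldsymbol x_i)$ are Poisson points with intensity $(1\wedge v)^{-1}K^+$, and the $\xi^i$ are conditionally independent. The field $\mathbb G$ is independent of them and centered Gaussian, with covariance $\int\mathbb E\,\xi_{\boldsymbol x}(\boldsymbol s)\xi_{\boldsymbol x}(\boldsymbol t)\,dK^0$. Since $\sum v_i<\infty$, the series converges almost surely at each point.

If $\mathsf L$ is a finite linear combination of point evaluations, then
$$
\mathbb Ee^{i\mathsf L(\mathbb Z^K)}=\exp\Big(-\int\Phi_{\mathsf L}\,dK\Big),\qquad
\Phi_{\mathsf L}(v,\boldsymbol x)=\frac{1-\mathbb E\cos(\sqrt v\,\mathsf L(\xi_{\boldsymbol x}))}{1\wedge v}, \tag{1.4}
$$
with $\Phi_{\mathsf L}(0,\boldsymbol x)=\frac12\mathbb E\,\mathsf L(\xi_{\boldsymbol x})^2$.

For fields of the form $Y_z=\sqrt{h(z)}\,\xi_{\boldsymbol x(z)}$, the *Poisson series of $Y_z$ with intensity $\pi$* is the sum of independent copies $Y^i_{z_i}$ over Poisson points $z_i$ with intensity $\pi$. It equals $\mathbb Z^K$ in law, where $K$ is the image of $(1\wedge h)\pi$ under $(h,\boldsymbol x)$.

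### 1.3. Main results

Given normalizing constants $a>0$, define finite measures on $\mathcal E$ by
$$
K_{\boldsymbol n}(f)=m\,\mathbb E\big[(1\wedge v)f(v,\boldsymbol n\cdot\boldsymbol U)\big],\qquad v=V_{\boldsymbol n}(\boldsymbol U)/a^2 . \tag{1.5}
$$

**Theorem 1.1.** *For any law of $\boldsymbol U$ and any constants $a$, the following are equivalent.*

1. *The finite-dimensional distributions of $\widehat S_{\boldsymbol n}/a$ converge.*
2. *$\widehat S_{\boldsymbol n}/a$ converges in law in $C([0,1]^d)$.*
3. *$K_{\boldsymbol n}$ converges weakly to a finite measure $K$ on $\mathcal E$.*

*The limit is then $\mathbb Z^K$, and its law determines $K$. It is Gaussian if $K^+=0$. Otherwise, already $\mathbb Z^K(\boldsymbol 1)$ is non-Gaussian.*

We call the model *asymptotically Gaussian* if $\widehat S_{\boldsymbol n}(\boldsymbol 1)/a\Rightarrow\mathcal N(0,1)$ for some constants $a$. By Theorem 1.1 and Lemma 2.2 below, the fields $\widehat S_{\boldsymbol n}/a$ are then tight and all their subsequential limits are Gaussian.

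For dependent persistence, put $N_k=b_k^{-1}(n_k)$, which is $n_k^{\alpha_k}$ in the pure power case. Define
$$
N^*=\max\Big\{N_k:\ \sum_{l:\,N_l\ge N_k}\beta_l>1\Big\},\qquad\max\emptyset:=1 .
$$

**Theorem 1.2.** *The model with dependent persistence is asymptotically Gaussian if and only if $m/N^*\to\infty$.*

We now describe the limits. Every sequence has a subsequence along which the following two properties hold, and we assume them.

- Either $m/N^*$ is bounded, and we set $\rho=m$; or $m/N^*\to\infty$, and we set $\rho=N^*$.
- The limits $\lambda_k=\lim N_k/\rho$ exist in $[0,\infty]$.

Let $A=\{k:\lambda_k=\infty\}$ and $p=\sum_{k\in A}\beta_k$. When $m/N^*\to\infty$, the maximality of $N^*$ gives $p\le1$. For $\boldsymbol z\in(0,\infty)^d$, put $x_k(\boldsymbol z)=(\lambda_k/z_k)^{\beta_k}$ and
$$
Y_{\boldsymbol z}(\boldsymbol t)=\prod_{k\in A}\sqrt{2z_k^{\beta_k}}\;\mathbb B^{(k)}(t_k)\prod_{k\notin A}\tau^{(k)}_{x_k(\boldsymbol z)}(t_k),\qquad
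c^2=\prod_{k\in A}n_kb_k(\rho)\prod_{k\notin A}n_k^2 .
$$

Direction $k$ is called *frozen* if $\lambda_k=0$. When $m/N^*\to\infty$ and $p=1$, every $k\notin A$ is called frozen. The explicit formulas require
$$
\Lambda\{w_k=0\}=0\quad\text{for every frozen }k. \tag{1.6}
$$
This always holds in the setting of [16]. It is void when $N_1\asymp\dots\asymp N_d=O(m)$. Remark 1.7 shows that it cannot be dropped.

**Theorem 1.3.** *Consider the model with dependent persistence. If*
$$
\int_1^\infty\prod_{k=1}^db_k(r)\,\frac{dr}{r^2}<\infty, \tag{1.7}
$$
*then $\widehat S_{\boldsymbol n}/\sqrt{m|\boldsymbol n|}\Rightarrow\sigma\mathbb B^{(1/2,\dots,1/2)}$, with $\sigma^2=\mathbb E\prod_k(2/U_k-1)$. If (1.7) fails and (1.6) holds, there are three cases.*

*(i) If $m/N^*$ is bounded, then $\widehat S_{\boldsymbol n}/c$ converges in law to the Poisson series of $Y_{\boldsymbol z}$ with intensity $\nu$. When all $\lambda_k\in\{0,\infty\}$, this field is symmetric stable with index $2/p<2$.*

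*(ii) If $m/N^*\to\infty$ and $p<1$, then $\widehat S_{\boldsymbol n}/(c\sqrt{m/N^*})$ converges in law to the centered Gaussian field with covariance*
$$
\int\mathbb E\,Y_{\boldsymbol z}(\boldsymbol s)Y_{\boldsymbol z}(\boldsymbol t)\,\nu(d\boldsymbol z).
$$

*(iii) If $m/N^*\to\infty$ and $p=1$, put $N^+=m\wedge\min_{k\in A}N_k$ and*
$$
J=\int_{N^*}^{N^+}\prod_{k\in A}b_k(r)\,\frac{dr}{r^2},\qquad a^2=mJ\prod_{k\in A}n_k\prod_{k\notin A}n_k^2 .
$$
*Then $\widehat S_{\boldsymbol n}/a\Rightarrow\sigma\mathbb B^{\boldsymbol H}$, where $H_k=1/2$ for $k\in A$, $H_k=1$ for $k\notin A$, and*
$$
\sigma^2=2^{|A|}\int_\Delta\prod_{k\in A}w_k^{\beta_k}\,\Lambda(d\boldsymbol w).
$$

For independent persistence, put $M_B=\prod_{k\in B}n_k^{\alpha_k}$ for $B\subset\{1,\dots,d\}$. Let $\vartheta_k(dx)=\alpha_kx^{\alpha_k-1}dx$ on $(0,\infty)$. Given $\alpha\in\{\alpha_1,\dots,\alpha_d\}$, write
$$
I=\{k:\alpha_k<\alpha\},\quad T=\{k:\alpha_k=\alpha\},\quad O=\{k:\alpha_k>\alpha\},\quad c_\alpha^2=\prod_{k\in I\cup T}n_k^2\prod_{k\in O}n_k .
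$$
Let $\varphi$ be the convolution of the functions $\mathbf 1_{[0,\log n_k]}$, $k\in T$.

**Theorem 1.4.** *The model with independent persistence is asymptotically Gaussian if and only if $m\gg\prod_kn_k^{\alpha_k}$. Every sequence has a subsequence in one of the following cases.*

*(i) If $m\gg\prod_kn_k^{\alpha_k}$, then*
$$
\frac{\widehat S_{\boldsymbol n}}{\sqrt m\prod_kn_k^{H_k}}\Rightarrow\sigma\mathbb B^{\boldsymbol H},\qquad\sigma^2=\prod_k\frac{\Gamma(3-2H_k)}{H_k(2H_k-1)}.
$$

*(ii) If $m/M_{I\cup T}\to\lambda\in(0,\infty)$ for some $\alpha$, then $\widehat S_{\boldsymbol n}/c_\alpha$ converges in law to the Poisson series of*
$$
\prod_{k\in I\cup T}\tau^{(k)}_{x_k}(t_k)\prod_{k\in O}\sqrt{2/u_k-1}\;\mathbb B^{(k)}(t_k)
$$
*with intensity $\lambda\prod_{k\in I\cup T}\vartheta_k(dx_k)\prod_{k\in O}\mathbb P(U_k\in du_k)$.*

*(iii) If $M_I\ll m\ll M_{I\cup T}$ for some $\alpha$, put*
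$$
y_0=\frac1\alpha\log\frac{M_{I\cup T}}m,\qquad a^2=c_\alpha^2\Big(\frac{m\varphi(y_0)}{M_{I\cup T}}\Big)^{1/\alpha}.
$$
*Then $\widehat S_{\boldsymbol n}/a$ converges in law to a symmetric $2\alpha$-stable field. It is the Poisson series of $\sqrt z\prod_{k\in I}\tau^{(k)}_{x_k}(t_k)\prod_{k\notin I}\mathbb B^{(k)}(t_k)$ with intensity*
$$
(\alpha2^\alpha)^{|T|}\prod_{k\in O}\mathbb E\big[(2/U_k-1)^\alpha\big]\;z^{-1-\alpha}dz\prod_{k\in I}\vartheta_k(dx_k).
$$

Part (i) is due to Enriquez [4] for $d=1$ and to Shen and Wang [16] for $d=2$. In part (iii), $\varphi(y_0)=1$ when $|T|=1$, while ties among the $\alpha_k$ produce logarithmic factors.

### 1.4. Discussions

**Remark 1.5.** Take the planar model of [16] with $N_1\ge N_2$. Then $N^*=N_1$ if $\alpha_1<1$, and $N^*=N_2$ if $\alpha_1\ge1$. Theorem 1.3 gives the following table, up to constant factors.

| Regime | $a^2$ | Limit |
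|---|---|---|
| $m\ll N_2$ | $n_1n_2m^{\beta_1+\beta_2}$ | stable, index $2/(\beta_1+\beta_2)$ |
| $m\asymp N_2$ | $n_1n_2^2m^{\beta_1}$ | Poisson series |
| $N_1\sim N_2\ll m$ | $mn_1^2n_2^2/N_1$ | $\mathbb G^{\boldsymbol\alpha,\Lambda}$ of [16] |
| $\alpha_1>1$, $N_2\ll m\wedge N_1$ | $mn_1n_2^2N_2^{\beta_1-1}$ | $\mathbb B^{(1/2,\,1-\alpha_2(1-\beta_1)/2)}$ |
| $\alpha_1=1$, $N_2\ll m\wedge N_1$ | $mn_1n_2^2\log\frac{m\wedge N_1}{N_2}$ | $\mathbb B^{(1/2,1)}$ |
| $\alpha_1<1$, $N_2\ll m\ll N_1$ | $n_1n_2^2m^{\beta_1}$ | stable, index $2\alpha_1$ |
| $\alpha_1<1$, $N_2\ll N_1\asymp m$ | $n_1^2n_2^2$ | Poisson series |
| $\alpha_1<1$, $N_2\ll N_1\ll m$ | $mn_1^2n_2^2/N_1$ | $\mathbb B^{(1-\alpha_1/2,\,1)}$ |

The third row is the main theorem of [16]. The two covariance formulas agree because $e^{-x|y|}$ has Fourier transform $2x/(x^2+\theta^2)$. The last row is also in [16]. The fourth is obtained there for $m\gg n_1N_2^{1-\beta_1}$, which exceeds the true threshold $N_2$ by the unbounded factor $(N_1/N_2)^{\beta_1}$.

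The sheets in the fourth and last rows are identified through the following consequence of (1.2), valid for $1/2<H<1$:
$$
\int_0^\infty\mathbb E\,\tau_x(s)\tau_x(t)\,x^{1-2H}dx=\frac{\Gamma(2-2H)}{H(2H-1)}\operatorname{Cov}(\mathbb B^H_s,\mathbb B^H_t). \tag{1.8}
$$
This gives the variances in the arXiv version of [16], with their constant $\mathfrak c_H$ replaced by $\mathfrak c_H/(2\pi)$.

**Remark 1.6.** Consider the boundary case $\alpha_1=1$, $n_1\gg n_2^{\alpha_2}$. Shen and Wang conjectured convergence to a nonzero multiple of $\mathbb B^{(1/2,1)}$ under the normalization $n_2\sqrt{mn_1\log n_1}$. By Theorems 1.2 and 1.3, a nonzero Gaussian limit exists exactly when $m\gg n_2^{\alpha_2}$, and then
$$
\frac{\widehat S_{\boldsymbol n}}{n_2\sqrt{mn_1\log\big((m\wedge n_1)/n_2^{\alpha_2}\big)}}\Rightarrow\Big(2\int w_1\,\Lambda(d\boldsymbol w)\Big)^{1/2}\mathbb B^{(1/2,1)} .
$$
If, for example, $n_2^{\alpha_2}\sim n_1/\log n_1$, the conjectured normalization gives the limit zero however large $m$ is.

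For $m\ge n_1$ we eventually have $v\le1$ in (1.5). Convergence of the total mass of $K_{\boldsymbol n}$ then says that
$$
\operatorname{Var}S_{\boldsymbol n}(\boldsymbol 1)\sim2n_1n_2^2\log(n_1/n_2^{\alpha_2})\int w_1\,d\Lambda .
$$
This also corrects the covariance asymptotics in the supplement to the arXiv version of [16].

**Remark 1.7.** Without (1.6), the limit is not determined by $\Lambda$ and the $b_k$. Take $d=2$, pure powers, $\alpha_1<1$ and $N_2^2\ll N_1\ll m$. Let $R_0$ be standard Pareto. Mix the law of $\boldsymbol Z$ in [16], in equal parts, with the law of either $(R_0,1)$ or $(R_0,\sqrt{R_0})$.

The two mixtures have the same $\Lambda$. On the added component, when $R_0\asymp N_1$, the factor $V_{n_2}(U_2)/n_2^2$ tends to $0$ in the first mixture and to $1$ in the second. The computation of Section 3 therefore gives different limiting variances.

**Remark 1.8.** The proofs in [16] estimate unconditional moments, mainly by Fourier analysis. We condition on the persistence parameters instead. Theorem 1.1 follows the pattern of the classical convergence criterion for triangular arrays [8, Chapter 15]. The additional points are that tightness of the fields is automatic and that $K$ can be recovered from the limit. The closest earlier analogue of our non-Gaussian results is [13], where a Poisson series of integrated Ornstein–Uhlenbeck processes and a normalization by the logarithm of a ratio both occur.

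Section 2 proves Theorem 1.1. Sections 3 and 4 apply it to dependent and independent persistence. Constants $C$ do not depend on $\boldsymbol n$ or $m$.

## 2. Proof of Theorem 1.1

We repeatedly use the following consequence of Skorokhod's representation theorem.

**(M)** Let $\pi_j\to\pi$ weakly, where these are finite measures on a Polish space. Let $f_j$ be uniformly bounded measurable functions, each defined on a set carrying $\pi_j$. Suppose that for every $y$ in a Borel set $S$, we have $f_j(y_j)\to f(y)$ whenever $y_j\to y$. If $S$ carries $\pi$, then $\int f_j\,d\pi_j\to\int f\,d\pi$. For general $S$ and $f_j\ge0$, Fatou's lemma gives $\liminf\int f_j\,d\pi_j\ge\int_Sf\,d\pi$.

For a single chain with sign-change probability $u/2$, put
$$
\zeta_{n,u}(t)=V_n(u)^{-1/2}\int_0^{nt}\varepsilon_{\lceil y\rceil}dy .
$$
Summing geometric series gives
$$
V_n(u)=\frac nu\Big(2-u-\frac{2(1-u)(1-(1-u)^n)}{nu}\Big),\qquad V_n(u)\le n\min\{n,2/u\}. \tag{2.1}
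$$

The next lemma collects classical facts. Part (a) rests on a simple case of Newman's Gaussian inequality [11]. For the telegraph limit in (b), see [7].

**Lemma 2.1.** *(a) For $r\in\mathbb N$, we have $\mathbb E|\zeta_{n,u}(t)-\zeta_{n,u}(s)|^{2r}\le C_r|t-s|^r$, uniformly in $n$ and $u$.*

*(b) If $n\to\infty$ and $nu\to x\in[0,\infty]$, then $\zeta_{n,u}\Rightarrow\xi_x$. Moreover, $V_n(u)\sim n^2\psi(x)$ if $x<\infty$, and $V_n(u)\sim n(2/u-1)$ if $x=\infty$.*

*Proof.* (a) The sign changes are independent. Hence, for $i_1\le\dots\le i_{2r}$,
$$
\mathbb E\,\varepsilon_{i_1}\cdots\varepsilon_{i_{2r}}=\prod_{l=1}^r(1-u)^{i_{2l}-i_{2l-1}} .
$$
This is one term of the sum, over all pairings, of products of covariances, and all those terms are nonnegative. So for coefficients $e_j\ge0$,
$$
\mathbb E\Big(\sum e_j\varepsilon_j\Big)^{2r}\le(2r-1)!!\,\Big[\mathbb E\Big(\sum e_j\varepsilon_j\Big)^2\Big]^r .
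$$
For the unnormalized increment, $e_j\in[0,1]$ and $\sum e_j=n|t-s|$. Each row sum of the matrix $((1-u)^{|i-j|})_{i,j\le n}$ lies between $\sum_{l=0}^{n-1}(1-u)^l$ and twice that number. Each is therefore at most $2V_n(u)/n$. Thus $\mathbb E(\sum e_j\varepsilon_j)^2\le2|t-s|V_n(u)$, which proves (a).

(b) Let $x<\infty$. Bounded convergence gives $V_n(u)/n^2\to\psi(x)$. The sign-change times, divided by $n$, converge in law to a Poisson process of rate $x/2$ on $[0,1]$. The integrated path depends continuously on these times, so $\zeta_{n,u}\Rightarrow\xi_x$.

Let $x=\infty$. The variance asymptotics follow from (2.1). Start the stationary chain at time $0$ and put $D_j=\varepsilon_j-(1-u)\varepsilon_{j-1}$. These are martingale differences bounded by $2$, with conditional variance $u(2-u)$. They satisfy
$$
\sum_{j=1}^lD_j=u\sum_{j=1}^l\varepsilon_j+(1-u)(\varepsilon_l-\varepsilon_0).
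$$
Since $u^2V_n(u)\sim nu(2-u)\to\infty$, the martingale invariance principle [2, Theorem 18.2] gives $\zeta_{n,u}\Rightarrow\mathbb B$. ∎

Write $\zeta_{\boldsymbol n,\boldsymbol u}(\boldsymbol t)=\prod_k\zeta^{(k)}_{n_k,u_k}(t_k)$. Given $\boldsymbol U=\boldsymbol u$, the field $S_{\boldsymbol n}/a$ has the law of $\sqrt v\,\zeta_{\boldsymbol n,\boldsymbol u}$.

**Lemma 2.2.** *If the variables $\widehat S_{\boldsymbol n}(\boldsymbol 1)/a$ are tight, then the fields $\widehat S_{\boldsymbol n}/a$ are tight in $C([0,1]^d)$, and $(K_{\boldsymbol n})$ is weakly relatively compact.*

*Proof.* Let $Q=\sum_{i\le m}V_{\boldsymbol n}(\boldsymbol U^i)/a^2$ and $F=\widehat S_{\boldsymbol n}/(a\sqrt Q)$. Let $\mathcal U$ be the $\sigma$-field generated by the $\boldsymbol U^i$. Given $\mathcal U$, we have $F=\sum_ie_i\zeta^i_{\boldsymbol n,\boldsymbol U^i}$, with independent symmetric summands and $\sum e_i^2=1$.

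Changing one coordinate at a time and using Lemma 2.1(a),
$$
\|\zeta_{\boldsymbol n,\boldsymbol u}(\boldsymbol t)-\zeta_{\boldsymbol n,\boldsymbol u}(\boldsymbol s)\|_{2r}\le C_r\|\boldsymbol t-\boldsymbol s\|^{1/2}.
$$
For independent symmetric $X_i$, the inequalities of Khintchine and Minkowski give $\|\sum e_iX_i\|_{2r}^2\le C_r\sum e_i^2\|X_i\|_{2r}^2$. Therefore
$$
\mathbb E\big(|F(\boldsymbol t)-F(\boldsymbol s)|^{2r}\mid\mathcal U\big)\le C_r\|\boldsymbol t-\boldsymbol s\|^r. \tag{2.2}
$$
As $F(\boldsymbol 0)=0$, Kolmogorov's criterion with $r>d$ shows that the fields $F$ are tight [8, Corollary 16.9].

Given $\mathcal U$, the variable $F(\boldsymbol 1)$ has second moment $1$ and a bounded fourth moment. The Paley–Zygmund inequality yields $\mathbb P(F(\boldsymbol 1)^2\ge\frac12\mid\mathcal U)\ge1/C$. Hence
$$
\mathbb P(Q>2y)\le C\,\mathbb P\big(\widehat S_{\boldsymbol n}(\boldsymbol 1)^2/a^2>y\big).
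$$
So $Q$ is tight, and so is $\widehat S_{\boldsymbol n}/a=\sqrt Q\,F$.

Finally, for $\theta>0$,
$$
(1-e^{-1})\,m\mathbb E(1\wedge\theta v)\le m\mathbb E(1-e^{-\theta v})\le-\log\mathbb Ee^{-\theta Q}.
$$
Taking $\theta=1$ bounds the masses $K_{\boldsymbol n}(\mathcal E)$. The right side tends to $0$ uniformly as $\theta\downarrow0$, and hence so does $K_{\boldsymbol n}\{v>1/\theta\}$. Since $[0,\infty]^d$ is compact, Prokhorov's theorem applies. ∎

**Lemma 2.3.** *The finite-dimensional distributions of $\mathbb Z^K$ determine $K$.*

*Proof.* Put $\phi_t(x)=\mathbb E\,\xi_x(t)^2$. This equals $t^2\psi(xt)/\psi(x)$ for $x<\infty$ and $t$ for $x=\infty$, so it is continuous on $[0,\infty]$.

We first show that the $\phi_t$, $t\in[0,1]$, span a dense subspace of $C([0,\infty])$. Let a finite signed measure $\pi$ annihilate them. Differentiate $\int\phi_t\,d\pi=0$ twice in $t\in(0,1)$, which is permitted by (1.2) and the bound $1/\psi(x)\le C(1+x)$. This gives
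$$
\int_{[0,\infty)}e^{-xt}\,\frac{\pi(dx)}{\psi(x)}=0 .
$$
By analyticity and uniqueness of Laplace transforms, $\pi$ vanishes on $[0,\infty)$. Then also $\pi\{\infty\}=0$, and density follows from the Hahn–Banach theorem.

Consequently the functions $\phi_{\boldsymbol t}(\boldsymbol x)=\prod_k\phi_{t_k}(x_k)$ span a dense subspace of $C([0,\infty]^d)$. Their integrals thus determine a finite measure on $[0,\infty]^d$.

Now (1.4) is a Lévy–Khintchine formula, so its Gaussian part and its Lévy measure are unique. The Gaussian part has variance $\int\phi_{\boldsymbol t}\,dK^0$ at $\boldsymbol t$, so it determines $K^0$. The Lévy measures are the projections, with the origin removed, of the measure
$$
\Pi=\int\operatorname{Law}(\sqrt v\,\xi_{\boldsymbol x})\,\frac{K^+(dv,d\boldsymbol x)}{1\wedge v}\qquad\text{on }C([0,1]^d).
$$
They determine the finite measure $(1\wedge f(\boldsymbol 1)^2)\Pi(df)$. They therefore determine $\Pi$, because $\xi_{\boldsymbol x}(\boldsymbol 1)\ne0$ almost surely.

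It remains to separate $v$ from $\boldsymbol x$. For $g\in C([0,1])$, let $\mathfrak a(g)$ be the upper limit of its dyadic quadratic variations if this is positive. Otherwise let it be the square of the total variation of $g$. The functional $\mathfrak a$ is measurable and homogeneous of degree $2$. Almost surely $\mathfrak a(\xi_x)=\chi(x)$, where $\chi(x)=1/\psi(x)\ge1$ for $x<\infty$ and $\chi(\infty)=1$.

For a field $f$ with $f(\boldsymbol 1)\ne0$, let $f_k(t)=f(1,\dots,t,\dots,1)$, with $t$ in position $k$. Put
$$
\mathfrak A(f)=f(\boldsymbol 1)^{2-2d}\prod_k\mathfrak a(f_k).
$$
Then $\mathfrak A(\sqrt v\,\xi_{\boldsymbol x})=v\chi(\boldsymbol x)$ almost surely, where $\chi(\boldsymbol x)=\prod_k\chi(x_k)$. For every bounded Borel set $B\subset(0,\infty)$,
$$
\int\mathbf 1_{\{\mathfrak A(f)\in B\}}f(\boldsymbol t)^2\,\Pi(df)=\int\mathbf 1_{\{v\chi(\boldsymbol x)\in B\}}\phi_{\boldsymbol t}(\boldsymbol x)(1\vee v)\,K^+(dv,d\boldsymbol x)<\infty .
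$$
By the density statement, $\Pi$ determines the image of $(1\vee v)K^+$ under $(v,\boldsymbol x)\mapsto(v\chi(\boldsymbol x),\boldsymbol x)$. This map is a Borel isomorphism, so $K^+$ is determined. ∎

*Proof of Theorem 1.1.* Assume (3). For $v>0$ and $x_k\in(0,n_k]$, define $\Phi_{\mathsf L,\boldsymbol n}(v,\boldsymbol x)$ as in (1.4), with $\xi_{\boldsymbol x}$ replaced by $\zeta_{\boldsymbol n,\boldsymbol u}$, where $u_k=x_k/n_k$. By symmetry,
$$
\mathbb Ee^{i\mathsf L(\widehat S_{\boldsymbol n}/a)}=\Big(1-\frac1m\int\Phi_{\mathsf L,\boldsymbol n}\,dK_{\boldsymbol n}\Big)^m .
$$
The functions $\Phi_{\mathsf L,\boldsymbol n}$ are uniformly bounded, because $1-\cos y\le2\wedge y^2$.

If $(v_{\boldsymbol n},\boldsymbol x_{\boldsymbol n})\to(v,\boldsymbol x)$, Lemma 2.1 gives $\Phi_{\mathsf L,\boldsymbol n}(v_{\boldsymbol n},\boldsymbol x_{\boldsymbol n})\to\Phi_{\mathsf L}(v,\boldsymbol x)$. At $v=0$ this uses $|1-\cos y-y^2/2|\le y^4$ and the uniform fourth-moment bound. By (M), the characteristic functions converge to (1.4). So (1) holds with limit $\mathbb Z^K$.

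By Lemma 2.2, (1) implies (2), and the converse is trivial. Under (1), Lemma 2.2 also makes $(K_{\boldsymbol n})$ relatively compact. For each subsequential limit $K$, the field $\mathbb Z^K$ has the limiting finite-dimensional distributions. By Lemma 2.3 there is only one such $K$, which proves (3).

Finally, if $K^+\ne0$, the Lévy measure of $\mathbb Z^K(\boldsymbol 1)$ is nonzero, so this variable is not Gaussian. ∎

## 3. Proofs of Theorems 1.2 and 1.3

We use the uniform convergence theorem for regularly varying functions and Potter's bounds [3, Theorems 1.5.2 and 1.5.6]. The latter state that, for each $\eta>0$,
$$
C^{-1}(r'/r)^{\beta_k-\eta}\le b_k(r')/b_k(r)\le C(r'/r)^{\beta_k+\eta},\qquad1\le r\le r'. \tag{3.1}
$$
By (1.1), $\mathbb P(R>r)\le C/r$. Integration by parts gives, for $0\le\gamma'<1<\gamma$ and $s>0$,
$$
\mathbb E[R^\gamma;R\le s]\le Cs^{\gamma-1},\qquad\mathbb E[R^{\gamma'};R>s]\le Cs^{\gamma'-1}. \tag{3.2}
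$$

Let $h_{\boldsymbol n}(\boldsymbol z)$ be the value of $V_{\boldsymbol n}(\boldsymbol U)/c^2$ when $\boldsymbol Z=\rho\boldsymbol z$. Put
$$
h(\boldsymbol z)=\prod_{k\in A}2z_k^{\beta_k}\prod_{k\notin A}\psi(x_k(\boldsymbol z)),
$$
so that $Y_{\boldsymbol z}=\sqrt{h(\boldsymbol z)}\,\xi_{\boldsymbol x(\boldsymbol z)}$.

**Lemma 3.1.** *Suppose that $\sum_k\beta_k>1$, so that $\rho\to\infty$.*

*(a) There is $\gamma>1$ such that, for each $\gamma'>p$ and all large $\boldsymbol n$,*
$$
h_{\boldsymbol n}(\boldsymbol z)\le C\|\boldsymbol z\|^\gamma\ \text{ if }\|\boldsymbol z\|\le1,\qquad h_{\boldsymbol n}(\boldsymbol z)\le C\|\boldsymbol z\|^{\gamma'}\ \text{ if }\|\boldsymbol z\|\ge1 .
$$

*(b) Let $\boldsymbol Z=\rho\boldsymbol z_{\boldsymbol n}$, with $\boldsymbol z_{\boldsymbol n}\to\boldsymbol z\in[0,\infty)^d$. If all $z_k>0$, then $h_{\boldsymbol n}(\boldsymbol z_{\boldsymbol n})\to h(\boldsymbol z)$ and $\boldsymbol n\cdot\boldsymbol U\to\boldsymbol x(\boldsymbol z)$. If $z_k=0$ for some $k$ with $\lambda_k>0$, then $h_{\boldsymbol n}(\boldsymbol z_{\boldsymbol n})\to0$.*

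*Proof.* The function $h_{\boldsymbol n}$ is a product of $d$ factors. By (2.1), the $k$-th factor is at most $1$ if $k\notin A$. It is at most $Cb_k(\rho z_k)/b_k(\rho)$ if $\lambda_k>0$.

Since $\rho=O(N^*)$, for large $\boldsymbol n$ every $k$ with $N_k\ge N^*$ has $\lambda_k>0$. Hence
$$
\sum_{k:\,\lambda_k>0}\beta_k>1. \tag{3.3}
$$
For $\|\boldsymbol z\|\le1$, use the second bound for all $k$ with $\lambda_k>0$ and the first for the others. For $\|\boldsymbol z\|\ge1$, use the second bound only for $k\in A$. Now (a) follows from $z_k\le\|\boldsymbol z\|$ and (3.1). The same factor bounds prove the last assertion of (b).

If all $z_k>0$, then $U_k\to0$ and
$$
n_kU_k=b_k(N_k)/b_k(\rho z_{\boldsymbol n,k})\to(\lambda_k/z_k)^{\beta_k}.
$$
Lemma 2.1(b) then gives the convergence of each factor of $h_{\boldsymbol n}$. ∎

*Proof of Theorem 1.3.* By Theorem 1.1, it suffices to compute $\lim K_{\boldsymbol n}(f)$ for bounded continuous $f$.

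**Short memory.** Assume (1.7). The variable $R$ is stochastically dominated by a multiple of a standard Pareto variable. So $\mathbb E\prod_kU_k^{-1}\le\mathbb E\prod_kb_k(R)<\infty$. Take $a^2=m|\boldsymbol n|$. By (2.1) and dominated convergence, $K_{\boldsymbol n}(f)\to\sigma^2f(0,\infty,\dots,\infty)$. This limit corresponds to the stated Brownian sheet.

Assume from now on that (1.7) fails. Then $\sum_k\beta_k\ge1$. If equality holds, then $N^*=1$ and we are in case (iii).

**Cases (i) and (ii).** In both cases $a^2=c^2m/\rho$. Writing $h_{\boldsymbol n}$ for $h_{\boldsymbol n}(\boldsymbol Z/\rho)$,
$$
K_{\boldsymbol n}(f)=\rho\,\mathbb E\Big[\Big(\frac m\rho\wedge h_{\boldsymbol n}\Big)f\Big(\frac\rho mh_{\boldsymbol n},\boldsymbol n\cdot\boldsymbol U\Big)\Big].
$$
Fix $\delta\in(0,1)$. By Lemma 3.1(a) and (3.2), the event $\{R\le\delta\rho\}$ contributes mass at most $C\delta^{\gamma-1}$. In case (i), the event $\{R>\rho/\delta\}$ contributes at most $\rho\,\mathbb P(R>\rho/\delta)\le C\delta$. In case (ii) it contributes at most $C\delta^{1-\gamma'}$, on choosing $\gamma'\in(p,1)$.

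On the remaining region $\{\delta<\|\boldsymbol z\|\le1/\delta\}$, the functions $h_{\boldsymbol n}$ are uniformly bounded. By (1.1), the restrictions of $\rho\,\mathbb P(\boldsymbol Z/\rho\in\cdot)$ to this region converge weakly to the measure $s^{-2}ds\,\Lambda(d\boldsymbol w)$ in polar coordinates. By (1.6), almost every point for this measure falls under one of the two alternatives of Lemma 3.1(b).

Apply (M) and then let $\delta\downarrow0$. We obtain
$$
K_{\boldsymbol n}(f)\to\begin{cases}\displaystyle\int(1\wedge h(\boldsymbol z))\,f(h(\boldsymbol z),\boldsymbol x(\boldsymbol z))\,\nu(d\boldsymbol z)&\text{in case (i)},\\[2mm]\displaystyle\int h(\boldsymbol z)\,f(0,\boldsymbol x(\boldsymbol z))\,\nu(d\boldsymbol z)&\text{in case (ii)}.\end{cases}
$$
The limiting measures are finite, because the estimates above bound the masses of $K_{\boldsymbol n}$. They correspond to the stated fields.

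Suppose in case (i) that all $\lambda_k\in\{0,\infty\}$. Then $p>1$ by (3.3), and $Y_{s\boldsymbol z}$ has the law of $s^{p/2}Y_{\boldsymbol z}$. The exponent in (1.4) is therefore homogeneous of degree $2/p$ in $\mathsf L$, which proves stability.

**Case (iii).** The function $\ell(r)=r^{-1}\prod_{k\in A}b_k(r)$ is slowly varying, and $J=\int_{N^*}^{N^+}\ell(r)\,dr/r$. Also $N^+/N^*\to\infty$. We claim that
$$
\ell(N^*)+\ell(N^+)=o(J). \tag{3.4}
$$
For each fixed $M>1$, the part of $J$ over $[N^+/M,N^+]$ is asymptotic to $\ell(N^+)\log M$. Letting $M\to\infty$ gives the claim for $N^+$. The same argument works at the lower end when $N^*\to\infty$. When $N^*=1$, the failure of (1.7) gives $J\to\infty$. This proves (3.4).

By (2.1), we can write
$$
v=\frac{R\,\ell(R)}{mJ}\,G_{\boldsymbol n},\qquad G_{\boldsymbol n}=\prod_{k\in A}\frac{V_{n_k}(U_k)}{n_kb_k(R)}\prod_{k\notin A}\frac{V_{n_k}(U_k)}{n_k^2}\le2^{|A|}. \tag{3.5}
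$$
For fixed $M$, the events $\{R\le MN^*\}$ and $\{R>N^+/M\}$ contribute mass $o(1)$ to $K_{\boldsymbol n}$. This follows from (3.4) and the next three estimates.

- *Lower range.* If $N^*\to\infty$, Lemma 3.1(a) and (3.2) give
$$m\mathbb E[v;R\le MN^*]=\frac{\ell(N^*)}J\,N^*\,\mathbb E[h_{\boldsymbol n};R\le MN^*]\le C_M\frac{\ell(N^*)}J .$$
If $N^*=1$, the bound $C_M/J$ follows directly from (3.5).

- *Upper range, when $N^+=m$.* On $\{R>m/M\}$, (3.1) and (3.5) give $v\le C_M(\ell(m)/J)(R/m)^2$. By $1\wedge v\le v^{1/3}$ and (3.2), the mass is at most $C_M(\ell(m)/J)^{1/3}$.

- *Upper range, when $N^+=N_l$ with $l\in A$.* In direction $l$, use $V_{n_l}(U_l)/n_l\le n_l=b_l(N^+)$. On $\{R>N^+/M\}$ this gives
$$v\le C_M\frac{N^+\ell(N^+)}{mJ}\Big(\frac R{N^+}\Big)^{1-\beta_l/2}.$$
By (3.2), the mass is at most $C_M\ell(N^+)/J$.

By (3.4), the corresponding end portions of the integral $J$ are $o(J)$. Let $M$ tend to infinity slowly enough that all these conclusions persist. We obtain intervals $I_{\boldsymbol n}=(r^-,r^+]$ such that:

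- $r^-/N^*\to\infty$ and $r^+/N^+\to0$;
- $\int_{I_{\boldsymbol n}}\ell(r)\,dr/r\sim J$;
- the event $\{R\notin I_{\boldsymbol n}\}$ contributes mass $o(1)$.

After enlarging $I_{\boldsymbol n}$ slightly, we may take its endpoints to be integer powers of $e$.

Since $r\ell(r)$ increases, on $\{R\in I_{\boldsymbol n}\}$ we have $v\le2^{|A|}\ell(N^+)/J\to0$. Hence
$$
K_{\boldsymbol n}(f)=J^{-1}\mathbb E\big[R\ell(R)\,G_{\boldsymbol n}f(v,\boldsymbol n\cdot\boldsymbol U);R\in I_{\boldsymbol n}\big]+o(1). \tag{3.6}
$$
Let $g$ be continuous on the closed simplex. By (1.1) and uniform convergence, as $s\to\infty$,
$$
\mathbb E[R\ell(R)g(\boldsymbol W);s<R\le es]=\Big(\int g\,d\Lambda+o(1)\Big)\int_s^{es}\ell(r)\frac{dr}r .
$$
Summing over the intervals $(e^j,e^{j+1}]\subset I_{\boldsymbol n}$ shows that the measures
$$
J^{-1}\mathbb E\big[R\ell(R);\,R\in I_{\boldsymbol n},\,(1/R,\boldsymbol W)\in\cdot\,\big]
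$$
converge weakly to $\delta_0\otimes\Lambda$.

Now take values $R\in I_{\boldsymbol n}$ and $\boldsymbol W\to\boldsymbol w$, where $w_k>0$ for all $k\notin A$. By (1.6), this covers $\Lambda$-almost every $\boldsymbol w$. For $k\in A$ we have $R/N_k\to0$, so $n_kU_k\to\infty$. For $k\notin A$ we have $Z_k/N_k\to\infty$, so $n_kU_k\to0$. Denote this limit of $\boldsymbol n\cdot\boldsymbol U$ by $\boldsymbol x^*$. Lemma 2.1(b) gives
$$
G_{\boldsymbol n}\to2^{|A|}\prod_{k\in A}w_k^{\beta_k}.
$$
Applying (M) to (3.6) yields $K_{\boldsymbol n}\to\sigma^2\delta_{(0,\boldsymbol x^*)}$. Since $\xi_0(t)=\pm t$ and $\xi_\infty=\mathbb B$, the limit field is $\sigma\mathbb B^{\boldsymbol H}$. ∎

*Proof of Theorem 1.2.* We no longer assume (1.6). Work along a subsequence as in Theorem 1.3, with the normalization given there. The short-memory case did not use (1.6).

In the other cases, (1.6) was used only in the final applications of (M). The estimates on the discarded ranges of $R$ remain valid. On the retained range, both the mass and $v$ are bounded. Hence $(K_{\boldsymbol n})$ is relatively compact.

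By the second part of (M), each limit point $K'$ dominates the measure computed above. That measure is nonzero because $\Lambda(\Delta)>0$. In case (i), $K'$ therefore charges $\{v>0\}$. In cases (ii) and (iii), $v\to0$ uniformly on the retained range, so $K'$ is nonzero and carried by $\{v=0\}$.

Suppose that $m/N^*\not\to\infty$. Then a subsequence of $\widehat S_{\boldsymbol n}(\boldsymbol 1)$, suitably normalized, has a nondegenerate non-Gaussian limit. The convergence of types theorem excludes a standard normal limit under any normalization.

Suppose that $m/N^*\to\infty$. Then every subsequence has a further subsequence along which $\widehat S_{\boldsymbol n}(\boldsymbol 1)$, suitably normalized, has a nondegenerate centered normal limit. Let $a$ be a median of $|\widehat S_{\boldsymbol n}(\boldsymbol 1)|$ divided by the median of $|\mathcal N(0,1)|$. With this choice each of those limits becomes $\mathcal N(0,1)$, so the whole sequence converges. ∎

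## 4. Proof of Theorem 1.4

Ties among the exponents require a geometric lemma. Put $g=|T|$, $L_k=\log n_k$ and $L=\sum_{k\in T}L_k$. For real $r$, let $B_r=\prod_{k\in T}[-r,L_k+r]$. Let $\varphi_r(y)$ be the measure of the slice $B_r\cap\{\sum s_k=y\}$. Slices carry Lebesgue measure in $g-1$ of the coordinates, or counting measure if $g=1$. Thus $\varphi_0=\varphi$.

**Lemma 4.1.** *Suppose that $\bar y:=\min\{y,L-y\}\to\infty$. Then:*

*(a) $\varphi_r(y+\theta)\sim\varphi(y)$ for fixed real $r$ and $\theta$.*

*(b) For large $\boldsymbol n$, $\varphi_r(y+\theta)\le(1+r+|\theta|)^{g-1}\varphi(y)$ for all $r\ge0$ and all real $\theta$.*

*(c) For large $\boldsymbol n$, $1\le\varphi(y)\le\bar y^{\,g-1}$. Moreover, $\varphi(y')\sim\varphi(y)$ if $y'-y=o(\bar y)$.*

*Proof.* Let $\kappa=\min\{\bar y/g,\ \min_kL_k/2\}$, which tends to infinity. There is a point $\boldsymbol o\in B_{-\kappa}$ with $\sum o_k=y$.

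Dilating $B_0$ about $\boldsymbol o$ by the factor $1+r/\kappa$, with $r\ge0$, gives a box containing $B_r$. Dilating it by $1-r/\kappa$, with $0\le r<\kappa$, gives a box inside $B_{-r}$. Both dilations preserve the hyperplane $\sum s_k=y$. Hence
$$
\varphi_r(y)\le(1+r/\kappa)^{g-1}\varphi(y),\qquad\varphi_{-r}(y)\ge(1-r/\kappa)^{g-1}\varphi(y).
$$
Shifting one coordinate by $\theta$ gives $\varphi_{r-|\theta|}(y)\le\varphi_r(y+\theta)\le\varphi_{r+|\theta|}(y)$. Since $\varphi_r$ increases in $r$, this proves (a) and (b).

Varying $g-1$ coordinates of $\boldsymbol o$ by at most $\kappa/g$ shows that $\varphi(y)\ge(2\kappa/g)^{g-1}$, which is eventually at least $1$. On the slice, each coordinate lies in an interval of length $\bar y$, which gives the upper bound. For $0<y'<y<L$, contraction towards the vertices $\boldsymbol 0$ and $(L_k)_k$ gives
$$
\Big(\frac{y'}y\Big)^{g-1}\le\frac{\varphi(y')}{\varphi(y)}\le\Big(\frac{L-y'}{L-y}\Big)^{g-1}.
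$$
The case $y'>y$ is symmetric, and (c) follows. ∎

*Proof of Theorem 1.4.* Put $\psi_n(x)=V_n(x/n)/n^2$ for $0<x\le n$, and $\psi_n(x)=0$ for $x>n$. Then $\psi_n(x)\le1\wedge(2/x)$ and $\psi_n\to\psi$ pointwise. The law of $n_kU_k$ is $n_k^{-\alpha_k}\vartheta_k$ restricted to $(0,n_k]$.

**Case (i).** Put $e_{\boldsymbol n}=m^{-1}\prod_kn_k^{\alpha_k}$, which tends to $0$. Then $v=e_{\boldsymbol n}\prod_k\psi_{n_k}(x_k)$, and
$$
K_{\boldsymbol n}(f)=\int\frac{1\wedge v}{e_{\boldsymbol n}}f(v,\boldsymbol x)\prod_k\vartheta_k(dx_k)\to\int f(0,\boldsymbol x)\prod_k\psi(x_k)\vartheta_k(dx_k).
$$
Dominated convergence applies because every $\alpha_k<1$. Formula (1.8) identifies the limit field.

**Preparation for (ii) and (iii).** Let $\omega=((x_k)_{k\in I},(u_k)_{k\in O})$ and
$$
\Theta(d\omega)=\prod_{k\in I}\vartheta_k(dx_k)\prod_{k\in O}\mathbb P(U_k\in du_k).
$$
Define
$$
D_{\boldsymbol n}(\omega)=\prod_{k\in I}\psi_{n_k}(x_k)\prod_{k\in O}\frac{V_{n_k}(u_k)}{n_k}\ \le\ \bar D(\omega):=\prod_{k\in I}\Big(1\wedge\frac2{x_k}\Big)\prod_{k\in O}\frac2{u_k}.
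$$
Pointwise, $D_{\boldsymbol n}\to D:=\prod_{k\in I}\psi(x_k)\prod_{k\in O}(2/u_k-1)$. With $x_k=n_ku_k$ for $k\in O$,
$$
K_{\boldsymbol n}(f)=\frac m{M_{I\cup T}}\iint(1\wedge v)f(v,\boldsymbol x)\prod_{k\in T}\vartheta_k(dx_k)\,\Theta(d\omega),\qquad v=\frac{c_\alpha^2}{a^2}D_{\boldsymbol n}\prod_{k\in T}\psi_{n_k}(x_k). \tag{4.1}
$$
Choose $\eta\in(0,\alpha/2)$ so that $\alpha+\eta<1$ and $[\alpha-\eta,\alpha+\eta]$ contains no $\alpha_k$ with $k\notin T$. Then
$$
1\wedge v\le v^{\alpha\pm\eta},\qquad\int\bar D^{\alpha\pm\eta}\,d\Theta<\infty. \tag{4.2}
$$

**Case (ii).** Here $a=c_\alpha$. The integrand of (4.1) is bounded by the integrable function
$$
C\bar D^{\alpha+\eta}\prod_{k\in T}\big(1\wedge(2/x_k)\big)^{\alpha+\eta}.
$$
We have $v\to D\prod_{k\in T}\psi(x_k)$, and $x_k\to\infty$ for $k\in O$. Dominated convergence gives the measure of the stated Poisson series.

**Case (iii).** Both $y_0$ and $L-y_0=\alpha^{-1}\log(m/M_I)$ tend to infinity. Put $y=y_0-\alpha^{-1}\log\varphi(y_0)$, so that
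$$
c_\alpha^2/a^2=e^y,\qquad m/M_{I\cup T}=e^{-\alpha y}/\varphi(y_0).
$$
By Lemma 4.1(c), $y$ also satisfies the hypothesis of that lemma, and $\varphi(y)\sim\varphi(y_0)$.

Substitute $x_k=e^{s_k}$ for $k\in T$, and put $\theta=\sum s_k-y$. Then (4.1) becomes
$$
K_{\boldsymbol n}(f)=\alpha^g\iint\Big[\frac{e^{\alpha\theta}}{\varphi(y_0)}\int_{\sum s_k=y+\theta,\ s_k\le L_k}(1\wedge v)f(v,\boldsymbol x)\,d\boldsymbol s\Big]d\theta\,\Theta(d\omega). \tag{4.3}
$$
Write $s^-=\max\{-s,0\}$. Since $\psi_n(e^s)\le2e^{-s-s^-}$, we have $v\le2^g\bar De^{-\theta-\sum s_k^-}$. Use (4.2) with exponent $\alpha+\eta$ for $\theta\ge0$ and $\alpha-\eta$ for $\theta<0$. This gives
$$
e^{\alpha\theta}(1\wedge v)\le C(\bar D^{\alpha-\eta}+\bar D^{\alpha+\eta})\,e^{-\eta|\theta|}\,e^{-\frac\alpha2\sum s_k^-}.
$$
The part of the slice where $j\le\max_ks_k^-<j+1$ lies in $B_{j+1}$. By Lemma 4.1(b), the bracket in (4.3) is therefore bounded in absolute value by
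$$
C(\bar D^{\alpha-\eta}+\bar D^{\alpha+\eta})\,e^{-\eta|\theta|}\sum_{j\ge0}e^{-\alpha j/2}(2+j+|\theta|)^{g-1}. \tag{4.4}
$$
This is integrable in $(\theta,\omega)$. It remains to find the limit of the bracket for fixed $(\theta,\omega)$.

Fix a large integer $r$ and split the slice into three parts.

- Outside $B_r$, the contribution is bounded by the terms $j\ge r$ of (4.4).
- On $B_r\setminus B_{-r}$, the contribution is $o(1)$ by Lemma 4.1(a).
- On $B_{-r}$, the slice has measure $(1+o(1))\varphi(y_0)$. There $x_k\ge e^r$ and $x_k/n_k\le e^{-r}$ for $k\in T$. So (2.1) gives $x_k\psi_{n_k}(x_k)=2+O(e^{-r})$, and $v=2^ge^{-\theta}D_{\boldsymbol n}(1+O(e^{-r}))$.

Let $\boldsymbol n\to\infty$ and then $r\to\infty$. The bracket converges to
$$
e^{\alpha\theta}\,(1\wedge2^ge^{-\theta}D)\,f(2^ge^{-\theta}D,\boldsymbol x),\qquad\text{where }x_k=\infty\text{ for }k\notin I .
$$
Apply dominated convergence in (4.3), substitute $z=2^ge^{-\theta}\prod_{k\in O}(2/u_k-1)$, and integrate out the $u_k$. This gives the stated intensity. Its factor $z^{-1-\alpha}dz$ makes the exponent in (1.4) homogeneous of degree $2\alpha$, so the field is $2\alpha$-stable.

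Finally, consider the numbers $M_{I\cup T}$ as $\alpha$ increases, preceded by $1$. They form a finite chain whose consecutive ratios tend to infinity. Since $m\to\infty$, every sequence has a subsequence in one of the three cases. The limits in (ii) and (iii) have $K^+\ne0$. The first assertion of the theorem now follows from case (i) and the convergence of types theorem. ∎
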